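# Greedy Batching Is Constant-Competitive for Every Service Cost under Random Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Requests arrive over time and are served in batches. A batch $S$ costs $f(S)$, and each request pays for its waiting time. We analyze the greedy rule that serves a set as soon as its accumulated waiting reaches $4/5$ of its cost. Under Poisson arrivals, its long-run expected cost is at most $27/4$ times that of the clairvoyant optimum, for **every** monotone $f$ and **without knowledge of the rates**. This gives the first constant ratios for Steiner tree, Steiner forest, set cover and capacitated aggregation with delay in this model. We also obtain a constant ratio for online service with delay in arbitrary metrics. The main theorem extends to delay functions satisfying a doubling condition, and we show that it fails for unrestricted delay functions.

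## 1. Introduction

### 1.1 The problem

Let $R$ be a finite set of requests. A *service cost* is a monotone function $f:2^R\to[0,\infty]$ with $f(\emptyset)=0$ and finite values on singletons. A schedule partitions $R$ into batches and serves each batch at a time when all its members have arrived. Several batches may be served simultaneously.

Batch $S$ costs $f(S)$. A request $r$ that waits for time $u$ pays $d_r(u)$, where $d_r$ is continuous, nondecreasing, unbounded, and zero for $u\le0$. Delays are *linear* if $d_r(u)=w_ru$ for $u\ge 0$, with $w_r>0$. OPT denotes the minimum total cost when the whole input is known.

For example, $f(S)$ may be the cost of the cheapest Steiner tree, Steiner forest, tour or facility serving $S$. Infinite values encode capacities.

We use two arrival models.

* **Random arrival times.** An adversary chooses $R$, $f$ and the delay functions. Arrival times are independent and uniform in $[0,T]$.
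* **Poisson arrivals.** Finitely many types arrive on $[0,T]$ as independent Poisson processes of rates $\lambda_i$. A batch's cost depends on its multiset of types, and a request's delay function depends on its type. The algorithm is not told when arrivals stop. Its *ratio of expectations* is $\limsup_{T\to\infty}\mathbb E[\mathrm{ALG}_T]/\mathbb E[\mathrm{OPT}_T]$.

### 1.2 Previous results

For adversarial arrivals and general delays, the optimal ratio for set aggregation is logarithmic in the number of requests [5]. Logarithmic or polylogarithmic ratios are known for network design [6] and set cover [7], along with superconstant lower bounds [7, 8]. For online service with delay [9], the best ratio on $n$-point metrics is $O(\log n)$ [10].

Mari, Pawłowski, Ren and Sankowski obtained constant ratios under Poisson arrivals for matching [2] and for multi-level aggregation on trees [1]. The latter paper leaves open, among others, these questions:

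1. Does the greedy algorithm have a constant ratio, even on trees?
2. Is there a constant ratio when edges have capacities?
3. Is there a constant ratio for other network design problems with delay, such as Steiner tree and Steiner forest?

Lu, Ren and Liu [3, 4] recently treated several further cost functions. Their algorithms, like that of [1], need the rates. The table compares the best bounds I know for Poisson arrivals and linear delays with those proved here.

| Problem | Best previous ratio | This paper (rates unknown) |
|---|---|---|
| Arbitrary monotone $f$, including capacities | no constant known | 6.75 |
| Steiner tree and forest, also directed or node-weighted | logarithmic [6] | 6.75 |
| Set cover | logarithmic [5, 6] | 6.75, polynomial time |
| Facility location | 27.249; metric, rates known [3] | 6.75, polynomial time, also non-metric |
| Multi-root aggregation on trees | 94.415; rates known [3] | 6.75, polynomial time |
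| Multi-level aggregation | 2.111; rates known [4] | 6.75, polynomial time |
| Online service, general metrics | $O(\log n)$ [10]; 24.326 on trees with rates known [3] | $O(1)$ |

We do not improve the known-rate constants 2.111 and 24.326 in their special cases.

### 1.3 New results

> **Greedy$_\theta$.** Whenever a nonempty set $S$ of pending requests has total accrued delay at least $\theta f(S)$, serve it. Break ties by a fixed rule.

The *cost through $T$* counts the batches served and the delay accrued up to time $T$.

**Theorem 1.** Let $f$ be any service cost, let delays be linear, and let $\theta=4/5$.

(a) Under random arrival times, the expected cost of Greedy through $T$ is at most $\frac{27}4\mathbb E[\mathrm{OPT}]$. If the end of the input is announced at $T$ and the remaining requests are then served optimally, the expected total cost is at most $\frac{31}4\mathbb E[\mathrm{OPT}]$.

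(b) Under Poisson arrivals, let $f_i$ be the cost of serving one request of type $i$. With no announcement, the total cost satisfies
$$\mathbb E[\mathrm{ALG}_T]\le\frac{27}4\,\mathbb E[\mathrm{OPT}_T]+\frac{36}{25}\sum_i\frac{\lambda_if_i^2}{w_i}.$$
Unless both costs are identically zero, the ratio of expectations is at most $27/4$.

This answers all three questions affirmatively. The next theorem allows nonlinear delays and time-varying demand.

**Theorem 2.** Suppose $d_r(3u)\le Kd_r(u)$ for all $r,u$. Put $\tau_r=\min\{u\ge0:d_r(u)\ge f(\{r\})\}$. Let the arrival times be independent, with densities $g_r$ on $[0,T]$ such that
$$g_r(t)\le\kappa\, g_r(t+u)\qquad\text{whenever }0\le u\le\tau_r\text{ and }0\le t\le T-u.$$
Then the expected cost of Greedy$_1$ through $T$ is at most $2K(1+\kappa)\,\mathbb E[\mathrm{OPT}]$.

**Theorem 3.** Online service with delay, with one server, unit linear delays and Poisson arrivals, has a deterministic algorithm with ratio of expectations below $9000$ on every finite metric. The algorithm does not know the rates. A polynomial-time variant also has a constant ratio.

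**Theorem 4.** For every $C$ there is an unweighted set cover instance, with Poisson arrivals and convex delay functions, on which every online algorithm has ratio of expectations at least $C$. This holds even for randomized algorithms that know the rates and the delay functions.

Section 7 gives a further application to scheduling with a fixed service speed.

### 1.4 The idea

Our certificate resembles the facility-location certificate of Lu, Ren and Liu [3]. They give each request a weight and show that, in any offline batch, the weight is paid either by the request's own costs or by the batch's opening cost. They then average over the arrivals. Their weights come from the rates and the metric.

A general $f$ has no geometry, so we take the weights from **a run of Greedy on a different input**. This is dual fitting, as in [11], across two inputs: the run on any input $x$ gives a lower bound on OPT for every input $y$. The bound is useful when each request arrives in $y$ near the middle of its waiting interval in $x$.

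The difficulty is that these intervals depend on all of $x$ in an uncontrolled way. We prove an averaging inequality that holds under arbitrary dependence. It is established for one request by a covering argument and then extended one coordinate at a time, in the style of Maurey's infimum-convolution method [12].

## 2. A certificate across two inputs

Let $R=\{1,\dots,n\}$, and let $x\in[0,T]^n$ list the arrival times. Let $e_r(x)$ be the time at which the algorithm serves $r$. Define
$$\alpha_r(x)=\min\{e_r(x),T\}-x_r,\qquad W(x)=\sum_r d_r(\alpha_r(x)).$$
Thus $W$ is the delay accrued through $T$.

Call an algorithm *$\theta$-prompt* if, for all $x$, $t$ and $S\subseteq R$,
$$\sum_{r\in S:\ x_r\le t<e_r(x)}d_r(t-x_r)\le\theta f(S).\tag{1}$$
Greedy$_\theta$ is $\theta$-prompt, by its definition and the monotonicity of $f$. Each of its batches costs at most $1/\theta$ times that batch's delay. Hence
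$$\text{cost of Greedy}_\theta\text{ through }T\ \le\ (1+1/\theta)\,W.\tag{2}$$

Define the continuous function
$$\psi_r(y;x,\alpha)=\min\{d_r(y-x)/\theta,\ d_r(x+\alpha-y)\}.$$
It is nonnegative and vanishes unless $x<y<x+\alpha$.

**Lemma 5.** For a $\theta$-prompt algorithm and all $x,y\in[0,T]^n$,
$$\mathrm{OPT}(y)\ge\sum_r\psi_r(y_r;x_r,\alpha_r(x)).$$

*Proof.* Consider a batch $S$ served at time $t$ in a schedule for $y$. Take $r\in S$ with $\psi_r>0$, so that $x_r<y_r\le t$.

If $t\ge x_r+\alpha_r$, then the request's own delay satisfies $d_r(t-y_r)\ge d_r(x_r+\alpha_r-y_r)\ge\psi_r$.

Otherwise $x_r\le t<e_r(x)$ and $\psi_r\le d_r(t-x_r)/\theta$. By (1), the requests in this second case contribute at most $f(S)$ in total. Summing over batches proves the lemma. ∎

## 3. The averaging inequality

Let $\mu$ be a probability measure on $[0,T]$ and let $\tau\ge0$. Let $\psi(y;x,\alpha)\ge0$ and $v(\alpha)$ be continuous.

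**Definition.** The tuple $(\mu,\tau,\psi,v)$ has the *transfer property* if $\int F\,d\mu\le\int G\,d\mu$ for all bounded Borel functions $F,G$ on $[0,T]$ satisfying the following condition. For every $x$ there is $\alpha(x)\in[0,\min\{\tau,T-x\}]$ with
$$G(y)\ge F(x)-v(\alpha(x))+\psi(y;x,\alpha(x))\qquad\text{for all }y\in[0,T].\tag{3}$$
No measurability of $\alpha(\cdot)$ is required here.

### 3.1 From one request to many

**Lemma 6.** Suppose $(\mu_r,\tau_r,\psi_r,v_r)$ has the transfer property for $r=1,\dots,n$. Let $\alpha_1,\dots,\alpha_n,b,H$ be bounded measurable functions on $[0,T]^n$, with $0\le\alpha_r(x)\le\min\{\tau_r,T-x_r\}$. Assume
$$H(y)+b(x)\ge\sum_r\psi_r(y_r;x_r,\alpha_r(x))\qquad\text{for all }x,y.$$
Then, for $X\sim\mu_1\otimes\dots\otimes\mu_n$,
$$\mathbb E\sum_r v_r(\alpha_r(X))\le\mathbb E H(X)+\mathbb E\,b(X).$$

*Proof.* Let $\mathcal C$ be the closure of $\{(x,\alpha(x),b(x)):x\in[0,T]^n\}$. It is compact. For $0\le k\le n$ and $z\in[0,T]^n$, define
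$$\Phi_k(z)=\max\Big\{\sum_{r\le k}\psi_r(z_r;x_r,a_r)+\sum_{r>k}v_r(a_r)-c\ :\ (x,a,c)\in\mathcal C,\ x_r=z_r\text{ for all }r>k\Big\}.$$
The feasible set is compact and contains $(z,\alpha(z),b(z))$. By compactness and continuity, $\Phi_k$ is bounded and upper semicontinuous, hence Borel.

We have $\Phi_0(z)\ge\sum_rv_r(\alpha_r(z))-b(z)$. The hypothesis extends to $\mathcal C$ by continuity, so $\Phi_n\le H$. It therefore suffices to show $\mathbb E\Phi_{k-1}(X)\le\mathbb E\Phi_k(X)$ for each $k$.

Fix all coordinates of $z$ except the $k$th. Let $F$ and $G$ denote $\Phi_{k-1}$ and $\Phi_k$ as functions of that coordinate. Given $u\in[0,T]$, take a triple $(x,a,c)$ attaining $F(u)$. It has $x_k=u$ and $0\le a_k\le\min\{\tau_k,T-u\}$. The same triple is feasible in the definition of $G(y)$ for every $y$, so
$$G(y)\ge F(u)-v_k(a_k)+\psi_k(y;u,a_k).$$
This is (3), and therefore $\int F\,d\mu_k\le\int G\,d\mu_k$. Integrating over the other coordinates completes the proof. ∎

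### 3.2 One request

Both proofs below begin with the same normalization. Given (3), put $m=\sup_x\{F(x)-v(\alpha(x))\}$. Since $\psi\ge0$, we have $G\ge m$. Subtracting $m$ from both $F$ and $G$, we may assume
$$G\ge0,\qquad p(x):=v(\alpha(x))-F(x)\ge0,\qquad G(y)\ge\psi(y;x,\alpha(x))-p(x).\tag{4}$$
We write $|\cdot|$ for Lebesgue measure.

**Lemma 7.** Let $\mu$ be uniform, let $\tau=T$, and let $d_r$ be linear. Put $q=\sqrt{\theta/(1+\theta)}$. Then $\psi_r$ and $v(\alpha)=(1-q)w_r\alpha$ have the transfer property.

*Proof.* Scale so that $w_r=1$, and assume (4). Note that $1+\theta=1/(1-q^2)$ and $\theta=q^2/(1-q^2)$.

Fix $s>0$ and a point $x$ with $F(x)>s/(1+q)$. Write $\alpha=\alpha(x)$ and $p=p(x)$. Since $F(x)=(1-q)\alpha-p$,
$$\alpha>\frac p{1-q}+\frac s{1-q^2}.$$
Consider the open interval
$$I_x=\big(x+\theta(p+s),\ x+\alpha-(p+s)\big)\subseteq[0,T].$$
It is nonempty, because its length is
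$$\alpha-\frac{p+s}{1-q^2}>\frac{pq}{1-q^2}=\frac{\theta p}{q}.$$
On $I_x$ we have $\psi_r>p+s$, and hence $G>s$. The point $x+\theta s$ lies to the left of $I_x$, at distance $\theta p\le q|I_x|$.

Let $O$ be the union of the intervals $I_x$ over all such $x$. It is open and contained in $\{G>s\}$. If $I_x$ lies in the component $(a,b)$ of $O$, then $x+\theta s\in[a-q(b-a),\,b)$. The shift $\theta s$ is the same for every $x$. Summing over components gives
$$\big|\{F>s/(1+q)\}\big|\le(1+q)|O|\le(1+q)\big|\{G>s\}\big|.$$
Integrating over $s>0$ yields $(1+q)\int F_+\le(1+q)\int G$. ∎

**Lemma 8.** Under the hypotheses of Theorem 2, let $\mu$ have density $g_r$, and take $\tau=\tau_r$ and $\theta=1$. Then $\psi_r$ and $v(\alpha)=d_r(\alpha)/(K(1+\kappa))$ have the transfer property.

*Proof.* Assume (4). Fix $s>0$ and a point $x$ with $F(x)>s$. Then $v(\alpha)\ge F(x)>0$, so $\alpha=\alpha(x)$ is positive. On $I_x=(x+\alpha/3,\,x+2\alpha/3)$ we have $\psi_r\ge d_r(\alpha/3)\ge(1+\kappa)v(\alpha)$. Hence, on $I_x$,
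$$G\ge F(x)+\kappa v(\alpha)>(1+\kappa)s.$$

Let $J=(a,b)$ be a component of the union of these intervals, and put $u=\min\{b-a,\tau\}$. If $I_x\subseteq J$, then $\alpha/3\le u$, so $x\in[a-u,b)$. The density condition gives $\mu([a-u,a])\le\kappa\mu([a,a+u])\le\kappa\mu(J)$. Summing over components,
$$\mu\{F>s\}\le(1+\kappa)\,\mu\{G>(1+\kappa)s\}.$$
Integrating over $s>0$ gives $\int F_+\,d\mu\le\int G\,d\mu$. ∎

## 4. Proofs of Theorems 1 and 2

Combine Lemmas 5, 6 and 7, with $H=\mathrm{OPT}$ and $b=0$. Under linear delays and random arrival times, every $\theta$-prompt algorithm satisfies
$$\mathbb E[W]\le\frac{\mathbb E[\mathrm{OPT}]}{1-q},\qquad q=\sqrt{\frac\theta{1+\theta}}.\tag{5}$$

**Theorem 1(a).** For $\theta=4/5$ we have $q=2/3$, so $\mathbb E[W]\le3\,\mathbb E[\mathrm{OPT}]$. By (2), the expected cost through $T$ is at most $\frac94\cdot3\,\mathbb E[\mathrm{OPT}]$. Restricting OPT's batches to the requests still pending at $T$ serves them at cost at most OPT. This gives $31/4$.

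**Theorem 1(b).** Condition on the number of requests of each type, and label the requests of each type in random order. Their arrival times are independent and uniform, so part (a) bounds the cost through $T$.

A type-$i$ request accrues delay at most $\theta f_i$ before Greedy serves it. If it is pending after $T$, it therefore arrived within the last $\theta f_i/w_i$ time units. As in (2), each such request accounts for at most $(1+\theta)f_i$ of the cost after $T$. The expected cost after $T$ is thus at most $\theta(1+\theta)\sum_i\lambda_if_i^2/w_i$, which is the stated term.

If $\lambda_if_i=0$ for all $i$, both costs are zero. Otherwise, fix a type with $\lambda_if_i>0$ and cut time into blocks of length two. A type-$i$ arrival in the first half of a block forces either a service costing at least $f_i$ in that block or a delay of at least $w_i$. Hence $\mathbb E[\mathrm{OPT}_T]=\Omega(T)$, and the additive term vanishes in the ratio. ∎

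**Theorem 2.** Greedy$_1$ has $\alpha_r\le\tau_r$. Lemmas 5, 6 and 8 give $\mathbb E[W]\le K(1+\kappa)\,\mathbb E[\mathrm{OPT}]$. Now apply (2). ∎

## 5. Running time

Assume linear delays and rational data. In the absence of new arrivals, Greedy's next service occurs at time
$$\min_{\emptyset\ne S\text{ pending}}\frac{\theta f(S)+\sum_{r\in S}w_rx_r}{\sum_{r\in S}w_r}.$$
Binary search finds this time and a minimizer in polynomial time, provided we can maximize $\pi(S)-f(S)$ for given nonnegative prices $\pi$. We can do so in each of the following cases.

* **Set cover.** Let $f(S)$ be the cost of the cheapest single set containing $S$, and try every set.
* **Facility location.** For each facility, take the requests whose prices exceed their connection costs.
* **Aggregation on trees.** Use dynamic programming from each root. Tracking the number of selected requests also handles edge capacities.
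* **Submodular costs.** Use submodular function minimization.

If a physical service also clears requests outside the chosen batch, keep those requests in the simulation. The true cost can only be smaller.

Approximate optimization also suffices. A *$\gamma$-oracle* takes prices $\pi$ on the pending requests. It either returns a nonempty set $S$ together with a service of cost at most $\pi(S)$, or correctly reports that $\pi(S)\le\gamma f(S)$ for all pending $S$.

**Proposition 9.** Given a polynomial-time $\gamma$-oracle and optimal singleton services, there is a polynomial-time algorithm with ratio of expectations at most $8(\gamma+1)$.

*Proof.* Let $r$ be the $j$th request to arrive. Define its price $\pi_r$ as the largest member of
$$\{0\}\cup\{2^{-i}f(\{r\}):0\le i\le\lceil2\log_2(j+1)\rceil\}$$
not exceeding its accrued delay. Serve $r$ alone if that delay reaches $f(\{r\})$. After each price change, call the oracle and serve the sets it returns, until it reports the inequality. This takes $O(n\log n)$ calls on $n$ requests.

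The accrued delay of $r$ is at most $2\pi_r+f(\{r\})/(j+1)^2$. Since $\sum_{j\ge1}(j+1)^{-2}<1$, the algorithm is $\theta$-prompt with $\theta=2\gamma+1$. Each service costs at most the delay of its batch, so the cost through $T$ is at most $2W$. In (5),
$$\frac1{1-q}=(1+q)(1+\theta)\le4(\gamma+1).$$
The cost after $T$ is bounded as in Theorem 1(b). ∎

For rooted prize-collecting Steiner tree with penalties $p$, the Goemans–Williamson algorithm [13, 14] finds a tree $F$ satisfying
$$c(F)+2p(\text{outside }F)\le2\min_{F'}\{c(F')+p(\text{outside }F')\}.$$
Taking $p=\pi/2$ gives $\pi(F)-c(F)\ge\pi(S)-2f(S)$ for every $S$. Returning $F$ whenever $\pi(F)>c(F)$ is therefore a 2-oracle, and rooted Steiner tree with delay has a polynomial-time ratio of $24$. Applying this oracle to $\pi/2$ and doubling the tree gives a 4-oracle for rooted tours.

## 6. Online service in arbitrary metrics

A single server moves instantaneously in a finite metric $(V,\mathrm{dist})$ and pays the distance traveled. A request is served when the server visits its location, and it pays its waiting time. Location $u$ has rate $\lambda_u$, and $\Lambda=\sum_u\lambda_u>0$.

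**Algorithm.** Move to the location $h$ of the first request. Then run Greedy$_{4/5}$, where $f(S)$ is the length of a shortest closed tour from $h$ through $S$.

Let $\mathrm{OPT}^h$ be the optimum for this service cost, and let $\mathrm{OPT}$ be the optimum over unrestricted trajectories. Both may be assumed to finish by time $T$. Below, $O(1)$ terms depend on the instance but not on $T$. We will prove
$$\sum_h\frac{\lambda_h}\Lambda\,\mathbb E[\mathrm{OPT}^h]\le1321\,\mathbb E[\mathrm{OPT}]+O(1).\tag{6}$$
Pairing outer demand with central demand, as we do below, adapts the centroid argument for trees in [3].

Put $\beta(z)=\min\{z,\sqrt z\}$. This function is increasing and concave, with $\beta(0)=0$.

**Lemma 10.** Let $\delta$ be a pseudometric on $V$ and let $D>0$. Consider a Poisson stream of rate $\mu>0$ with i.i.d. locations. Suppose two independent locations are at $\delta$-distance at least $D$ with probability at least $1/2$. Every trajectory serving the stream, even a clairvoyant one, satisfies
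$$\mathbb E[\delta\text{-length}+\text{waiting of the stream}]\ge\beta(\mu D)T/36-O(1).$$

*Proof.* Let $\ell=D/\beta(\mu D)=\max\{1/\mu,\sqrt{D/\mu}\}$ and $m=\lceil\mu\ell\rceil$. Then $m\le2\mu\ell$ and $m\ell\ge D$. Cut time into blocks of length $9\ell$.

With probability at least $1/2$, the first $8\ell$ time units of a block contain at least $4m$ arrivals, since a Poisson variable with integer mean has that mean as a median. Pair up the first $4m$ arrivals. With conditional probability at least $1/2$, at least $m$ pairs have $\delta$-distance at least $D$.

On this event, either the trajectory has $\delta$-length at least $D$ within the block, or one member of each such pair waits at least $\ell$. Each block therefore contributes at least $D/4$ in expectation. ∎

Choose a closed ball of minimum radius $\rho$ containing rate at least $\Lambda/2$. Let $o$ be its center and write $\|u\|=\mathrm{dist}(o,u)$. The *core* consists of the points with $\|u\|\le4\rho$. For $k\in\mathbb Z$, *shell $k$* consists of the remaining points with $2^{k-1}<\|u\|\le2^k$. Let $\Lambda_k$ be its rate, ignore shells of rate zero, and set
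$$B=\beta(4\rho\Lambda)+\sum_k\beta(2^k\Lambda_k).$$

**Step 1: $BT\le216\,\mathbb E[\mathrm{OPT}]+O(1)$.** If $\rho>0$, every open ball of radius $\rho$ has rate below $\Lambda/2$. Lemma 10 then applies to the whole input with $D=\rho$. Since $\beta(4z)\le4\beta(z)$, we get $\beta(4\rho\Lambda)T\le144\,\mathbb E[\mathrm{OPT}]+O(1)$. This also holds when $\rho=0$.

Since $\sum_k\Lambda_k\le\Lambda/2$, independent marking extracts disjoint Poisson streams of rates $\Lambda_k$ from the central ball. Merge the $k$th stream with shell $k$.

Let $c_k(u)$ be $\|u\|$ clamped to $[2^{k-2},2^{k-1}]$, and put $\delta_k(u,v)=|c_k(u)-c_k(v)|$. Because $\rho<2^{k-2}$, Lemma 10 applies with rate $2\Lambda_k$ and $D=2^{k-2}$. The streams are disjoint and $\sum_k\delta_k\le\mathrm{dist}$, so the bounds add:
$$\sum_k\beta(2^k\Lambda_k)T\le72\,\mathbb E[\mathrm{OPT}]+O(1).$$

**Step 2: $\mathbb E[\mathrm{OPT}^o]\le25\,\mathbb E[\mathrm{OPT}]+3BT+O(1)$.** Treat the core and each shell as separate classes. Use $(\mu,D)=(\Lambda,4\rho)$ for the core and $(\mu,D)=(\Lambda_k,2^k)$ for shell $k$.

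If $\mu D\le1$, serve each request of the class immediately by a round trip from $o$. The expected cost is at most $2\beta(\mu D)T$.

Otherwise use periods of length $\sqrt{D/\mu}$. At the end of each period, make a tour from $o$ through the requests of the class that OPT served during that period, in OPT's order. The extra waiting and the first and last legs of the tours cost at most $3\beta(\mu D)T+O(1)$ in expectation.

It remains to bound the other legs. For the core, they total at most the length of OPT's trajectory. For shell $k$, define
$$g_k(u)=\big(\min\{\|u\|-2^{k-2},\ 2^{k+1}-\|u\|\}\big)_+,\qquad \delta'_k(u,v)=\min\{\mathrm{dist}(u,v),\ g_k(u)+g_k(v)\}.$$
Since $g_k$ is nonnegative and 1-Lipschitz, $\delta'_k$ is a pseudometric. Within shell $k$ we have $g_k\ge2^{k-2}$ and $\mathrm{dist}\le2^{k+1}$, so $\mathrm{dist}\le4\delta'_k$. The legs for shell $k$ therefore total at most four times the $\delta'_k$-length of OPT's trajectory.

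Each point has $g_k>0$ for at most three values of $k$, so $\sum_k\delta'_k\le6\,\mathrm{dist}$. All shells together thus contribute at most $24$ times the trajectory's length.

**Step 3: changing the home.** Any number of simultaneous tours from $o$ can be run from $h$ at an extra cost of $2\|h\|$. If $\Lambda\|h\|\le1$, pay this for each batch. Otherwise, postpone every batch to the next multiple of $\sqrt{\|h\|/\Lambda}$ and pay it once per period. In both cases,
$$\mathbb E[\mathrm{OPT}^h]\le\mathbb E[\mathrm{OPT}^o]+3\beta(\Lambda\|h\|)T+O(1).$$
Concavity gives $(\Lambda_k/\Lambda)\beta(2^k\Lambda)\le\beta(2^k\Lambda_k)$, and so $\sum_h(\lambda_h/\Lambda)\beta(\Lambda\|h\|)\le B$. The three steps prove (6), because $25+6\cdot216=1321$.

**Proof of Theorem 3.** The first request is at $h$ with probability $\lambda_h/\Lambda$, independently of its time and of later arrivals. Also, $\mathbb E[\mathrm{OPT}^h]$ is nondecreasing in the horizon. Theorem 1(b) and (6) give
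$$\mathbb E[\mathrm{ALG}]\le\tfrac{27}4\cdot1321\;\mathbb E[\mathrm{OPT}]+O(1),$$
and the coefficient is below $9000$. If $B>0$, Step 1 shows that $\mathbb E[\mathrm{OPT}]=\Omega(T)$. If $B=0$, all requests occur at one point and the algorithm is optimal. For polynomial time, replace Greedy by the algorithm of Proposition 9 with $\gamma=4$. ∎

## 7. Scheduling at a fixed speed

Let $\mathcal F$ be any downward-closed family of feasible batches, such as the matchings of a switch or the independent sets of a conflict graph. A server of speed $\sigma$ serves one feasible batch, at no charge, at each time $j/\sigma$ with $j\ge1$. *Longest Wait First* (LWF) chooses the batch of largest accrued delay. Edmonds and Pruhs [15] analyzed it with extra speed in the special case of broadcast scheduling.

**Theorem 11.** Assume linear delays, random arrival times, an integer horizon $T$, and $0<\varepsilon\le1$. For every $\mathcal F$, the expected delay through $T$ of LWF at speed $\sigma=2+\varepsilon$ is at most $84/\varepsilon^2$ times that of the clairvoyant optimum at speed one.

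*Proof.* Let $H(y)$ be the optimum's delay through $T$ on input $y$. On input $x$, let $m_j$ be the accrued delay of LWF's $j$th batch, with $m_j=0$ if $j/\sigma>T$. Then $\sum_jm_j\le W(x)$. Put $\alpha'_r=(\alpha_r-2)_+$. We claim that, for every $\theta>0$,
$$\sum_r\psi_r(y_r;x_r,\alpha'_r(x))\le H(y)+\frac{W(x)}{\theta\sigma}.$$

Take $r$ with $\psi_r>0$. As in Lemma 5, its own delay pays for $\psi_r$ unless the optimum serves it at an integer time $t<x_r+\alpha'_r$. Let $S_t$ be the set of these exceptional requests at time $t$. They satisfy $x_r<t$ and $t+2<\min\{e_r(x),T\}$.

If $S_t$ is nonempty, it is thus available to LWF in slot $\lceil\sigma u\rceil$ for every $u\in(t,t+1]$, and that slot precedes $T$. Hence
$$\theta\sum_{r\in S_t}\psi_r\le\sum_{r\in S_t}w_r(t-x_r)\le\int_t^{t+1}m_{\lceil\sigma u\rceil}\,du.$$
Summing over $t$ proves the claim.

Apply Lemmas 6 and 7 with $b=W/(\theta\sigma)$. Using $\alpha'_r\ge\alpha_r-2$ and dividing by $1-q$, we obtain
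$$\Big(1-\frac{1+q}{q^2\sigma}\Big)\mathbb E[W]\le\frac{\mathbb E[H]}{1-q}+2\sum_rw_r.$$
In the optimum, each request waits at least until the next integer, so $\sum_rw_r\le2\,\mathbb E[H]$. Choose $\theta$ so that $q=1-\varepsilon/10$. Then $(1+q)/q^2\le2+\varepsilon/2$, and the coefficient on the left is at least $\varepsilon/6$. The right side is at most $(14/\varepsilon)\,\mathbb E[H]$. ∎

## 8. Unrestricted delays: proof of Theorem 4

The construction has $L$ time scales. Covering the requests of one scale requires a complete bundle of sets, and a bundle helps the faster scales only if it names their requests in advance.

### The instance

Take the complete ordered 9-ary tree with levels $0$ (the leaves) through $L-1$. Put $\ell_j=9^j$, $\ell=\ell_{L-1}$ and $Q=L\ell$.

We define disjoint finite type sets $U_j$ and integers $N_j\ge1$ by induction on $j$. A *labeling* of a set of nodes assigns to each level-$i$ node a subset of $U_i$ of size at most $N_i$.

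Let $\mathcal H_j$ be the set of labelings of the proper descendants of a level-$j$ node, identifying all such subtrees. In particular, $\mathcal H_0$ has one element. Let $\mathcal M_j$ be the set of all maps $\mathcal H_j\to\{1,\dots,\ell_j\}$. Choose, in order:

* $\mu_j$ so that $\mathrm{Poisson}(\mu_j)$ uniform samples from $\mathcal M_j$ include every map with probability at least $1-1/(8\ell)$;
* $N_j$ so that $\mathbb E(\mathrm{Poisson}(\mu_j)-N_j)_+\le1$;
* an integer $M_j\ge4LQ\ell^2N_j\mu_j$.

Set $U_j=\mathcal M_j\times\{1,\dots,M_j\}$. Its types have equal rates summing to $\mu_j/\ell_j$, and delay function $Q(u-2\ell_j)_+$.

There is one unit-cost set $S(\omega,z)$ for each labeling $\omega$ of the whole tree and each leaf $z$. To define it, let $v$ be the level-$j$ ancestor of $z$. The set's *level-$j$ signature* is $(\eta,i)$, where $\eta$ is the restriction of $\omega$ to the proper descendants of $v$, and $i$ is the rank of $z$ among the leaves of $v$. At level $j$, the set contains exactly the types $(\varphi,m)\in\omega(v)$ with $\varphi(\eta)=i$. Every type lies in some set.

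### The offline cost

In each period $[k\ell,(k+1)\ell)$, identify leaves with integer times and level-$j$ nodes with aligned intervals $[a,a+\ell_j)$. Label such a node with the types of the first $N_j$ level-$j$ requests arriving in $[a-\ell_j,a)$. For this labeling $\omega$, buy $S(\omega,z)$ at each time $z$.

All these requests are served within time $2\ell_j$, at zero delay cost. Serve any excess request on arrival. The expected cost per unit time is at most $1+\sum_j9^{-j}<3$.

### The online cost

Cut time into epochs $[t_0,t_0+4\ell)$. A level-$j$ *cohort* consists of the level-$j$ requests arriving in an aligned interval $[a,a+\ell_j)\subseteq[t_0,t_0+\ell)$. Its *window* is $[a,a+4\ell_j)$, which lies inside the epoch. An epoch has at most $2\ell$ cohorts, and each time lies in at most four windows of each level.

Consider two events.

* **A:** every level-$j$ cohort contains every map in $\mathcal M_j$, for all $j$.
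* **B:** none of the epoch's first $Q$ purchases has a labeling that mentions the type of a cohort request arriving strictly after that purchase.

A union bound gives $\Pr(A^c)\le1/4$. A labeling mentions at most $\ell N_j$ level-$j$ types, each of rate at most $\mu_j/M_j$. Arrivals after a purchase are independent of the past, so
$$\Pr(B^c)\le Q\sum_j\ell^2N_j\mu_j/M_j\le1/4.$$

Charge to the epoch its purchases and the delays of its cohorts. We claim that this charge is at least $Q/8$ on $A\cap B$. We may assume it is below $Q$. Then there are fewer than $Q$ purchases, and every cohort is served within its window.

Fix a level-$j$ cohort $c$. There is an $\eta_c$ such that, for every $i\le\ell_j$, some purchase with signature $(\eta_c,i)$ serves a request of $c$. Otherwise, choose a missing index $\varphi(\eta)$ for every $\eta$. By A, the cohort contains a request with map $\varphi$, and no purchase could have served it.

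Select one such purchase for each $i$, and call these $\ell_j$ purchases the *bundle* of $c$. Let $t_c$ be the time of the earliest one.

Suppose a purchase $P$ in this bundle also belongs to the bundle of a lower-level cohort $c'$. Then $P$ serves a request of $c'$ whose type is mentioned in $\eta_c$. The earliest purchase in the bundle also mentions that type, so by B the request arrived by time $t_c$. Since $P$ occurs no earlier than $t_c$, the window of $c'$ contains $t_c$.

There are at most four such cohorts at each level. The bundle of $c$ therefore shares at most $4\sum_{i<j}\ell_i\le\ell_j/2$ purchases with lower-level bundles.

There are $\ell/\ell_j$ level-$j$ bundles, and each purchase belongs to at most four of them. So at least $\ell/8$ purchases belong to a level-$j$ bundle and to no lower-level bundle. Summing over $j$ proves the claim.

Each epoch thus costs at least $Q/16$ in expectation, which is $L/64$ per unit time. The ratio of expectations is at least $L/192$, and $L$ is arbitrary. ∎

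## 9. What remains open

For arbitrary service costs and linear delays, the optimal ratio lies between $1.408$, the single-resource lower bound of [4], and $6.75$. The constant in Theorem 3 has not been optimized. For Steiner forest and the directed and node-weighted problems, our constant-ratio algorithm is not claimed to run in polynomial time.
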